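\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{qu}{Question}
\newtheorem*{ABBM}{The Alon-Balogh-Bollob\'as-Morris Theorem}
\newtheorem*{DNI}{The Dotson-Nagle-Ishigami Theorem}
\newtheorem*{Erd}{Erd\H{o}s' Theorem}
\newtheorem*{Stab}{Erd\H{o}s-Simonovits Stability Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{alg}{Algorithm}

\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\R{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\Ex{\mathbb{E}}
\def\Ent{\mathbb{H}}
\def\Inf{\mathbb{I}}
\def\N{\mathbb{N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\ex{\textup{ex}}
\def\TC{\textup{TC}}
\def\KL{\textup{KL}}

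\begin{document}

\title{The structure and number of hypergraphs in a hereditary property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cube is the family obtained from a hypergraph by changing a given set of edges and non-edges in all possible ways. For a hereditary property $\cP$ of $k$-uniform hypergraphs, let $\ex(n,\cP)$ be the largest dimension of a cube contained in $\cP_n$. Dotson and Nagle, and Ishigami, proved that $\log_2|\cP_n| = \ex(n,\cP) + o(n^k)$.

We show that if $\cP$ has finitely many minimal forbidden induced subgraphs, then almost every member of $\cP$ lies in a cube of nearly maximum dimension inside $\cP$. Our error term is best possible up to a polylogarithmic factor. This answers, for such properties, a question of Alon, Balogh, Bollob\'as and Morris. For example, there are $2^{\ex(n,K) + O(n^{k-1}(\log n)^C)}$ hypergraphs with no copy of a given clique $K$, and almost all of them are subgraphs of $K$-free hypergraphs of asymptotically optimal minimum degree. For graphs we obtain a version of a conjecture of Balogh, Bollob\'as and Simonovits.
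\end{abstract}

\maketitle

\section{Introduction}

Our aim is to show that, for hereditary properties of uniform hypergraphs, the problems of enumeration and of typical structure both reduce, with almost no loss, to a single extremal problem. The reduction does not require the solution of that problem, and so it applies, for instance, to triple systems with no tetrahedron. Let us first fix the terminology.

Let $k \ge 2$. We identify a $k$-uniform hypergraph, or \emph{$k$-graph}, with its set of edges. A class $\cP$ of $k$-graphs is a \emph{hereditary property} if it contains all isomorphic copies and all induced subgraphs of its members. We write $\cP_n$ for the set of members with vertex set $[n]$, and always assume that $\cP_n \neq \emptyset$ for every $n$. Given $t \ge k$, we call $\cP$ \emph{$t$-determined} if it contains every $k$-graph whose induced subgraphs on at most $t$ vertices all lie in $\cP$. It is \emph{finitely generated} if it is $t$-determined for some $t$, that is, if it can be defined by finitely many forbidden induced subgraphs.

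The study of $|\cP_n|$ goes back to Erd\H{o}s, Kleitman and Rothschild~\cite{EKR}, who counted $K_{r+1}$-free graphs. Kolaitis, Pr\"omel and Rothschild~\cite{KPR} showed that almost all of these are $r$-partite, and Erd\H{o}s, Frankl and R\"odl~\cite{EFR} counted $F$-free graphs for every non-bipartite $F$. Balogh, Bollob\'as and Simonovits~\cite{BBS1,BBS2} obtained much finer results for monotone properties of graphs: both the second-order term of $\log|\cP_n|$ and the typical structure are governed by an auxiliary degenerate extremal problem.

For hereditary properties of graphs the relevant parameter is the \emph{colouring number} $\chi_c(\cP)$. For $v \in \{0,1\}^r$, let $\HH(r,v)$ consist of the graphs that can be partitioned into $r$ sets, the $j$th being independent if $v_j = 0$ and a clique if $v_j = 1$. Then $\chi_c(\cP)$ is the largest $r$ such that $\cP$ contains some $\HH(r,v)$. Alekseev~\cite{Alek} and Bollob\'as and Thomason~\cite{BT1,BT2} proved that this number determines the first-order term of $\log |\cP_n|$. Their result was strengthened in~\cite{ABBM} as follows.

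\begin{ABBM}
Let $\cP$ be a hereditary property of graphs with $\chi_c(\cP) = r$. There are $\eps > 0$ and a hereditary property $\mathcal{T}$ with $\chi_c(\mathcal{T}) = 1$ such that almost every $G \in \cP_n$ has a partition $(A,S_1,\ldots,S_r)$ with $|A| \le n^{1-\eps}$ and $G[S_j] \in \mathcal{T}$ for each $j$. Moreover $\log_2 |\cP_n| = (1-1/r)n^2/2 + O(n^{2-\eps})$.
\end{ABBM}

This theorem does not identify the second-order term. A conjecture of Balogh, Bollob\'as and Simonovits~\cite[Conjecture~1]{ABBM} proposes that, as in the monotone case, this term is governed by a property of colouring number $1$. Refinements of the structural statement have been obtained by Reed and Scott and by Norin and Yuditsky; see~\cite{NY}.

For hypergraphs, the role of the colouring number is played by the following quantity.

\begin{defn}
A \emph{cube} is a family $\{G : M \subset G \subset M \cup F\}$, where $M$ and $F$ are disjoint families of $k$-sets. The members of $F$ are \emph{free}, and $|F|$ is the \emph{dimension} of the cube. We write $\ex(n,\cP)$ for the largest dimension of a cube contained in $\cP_n$.
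\end{defn}

If $\cP$ consists of the $\F$-free $k$-graphs (those with no member of $\F$ as a subgraph), then $\ex(n,\cP)$ is the Tur\'an number $\ex(n,\F)$. Clearly $|\cP_n| \ge 2^{\ex(n,\cP)}$. The next theorem was proved for $\F$-free $k$-graphs by Nagle, R\"odl and Schacht~\cite{NRS}, and in general in~\cite{DN,Ish}, using hypergraph regularity.

\begin{DNI}
Every hereditary property $\cP$ of $k$-graphs satisfies $\log_2|\cP_n| = \ex(n,\cP) + o(n^k)$.
\end{DNI}

Alon, Balogh, Bollob\'as and Morris~\cite[Question~2]{ABBM} asked for the structure of a typical member of such a property. Using the container method~\cite{BMS,ST}, Terry~\cite{Terry} gave an approximate answer: almost every member can be moved into a nearly extremal cube by altering $o(n^k)$ edges (see also~\cite{FOU}). Exact answers are known for particular forbidden hypergraphs whose extremal problem is well understood, for example by the work of Person and Schacht~\cite{PSch} and of Balogh and Mubayi~\cite{BM}.

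We shall see that, for every finitely generated property, no edges need to be altered, and that $o(n^k)$ can be replaced by an essentially optimal error term.

\section{Main Results}

All logarithms are to base $2$. Restricting a cube to a random set of vertices shows that $\pi_n := \ex(n,\cP)/\binom nk$ is non-increasing in $n$. Let $\pi = \pi(\cP)$ be its limit. Our error terms are expressed through the second-order term of the extremal function.

\begin{defn}
The \emph{surplus} of $\cP$ is the function
$$\Delta(n) \; := \; n^{k-1} \cdot \max\bigg\{ 1, \; \max_{k \le m \le n} \frac{\ex(m,\cP) - \pi \binom mk}{m^{k-1}} \bigg\}.$$
\end{defn}

Thus $\Delta$ is the smallest function which is at least $n^{k-1}$, is at least $\ex(n,\cP) - \pi\binom nk$, and has $\Delta(n)/n^{k-1}$ non-decreasing. We can now state our two main theorems.

\begin{thm}\label{structure}
Let $\cP$ be a finitely generated hereditary property of $k$-graphs. There is a constant $C = C(\cP)$ such that, for all large $n$, there is a family of at most $2^{\Delta(n)(\log n)^C}$ cubes with the following properties:
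\begin{itemize}
\item[$(a)$] each cube is contained in $\cP_n$;
\item[$(b)$] each cube has dimension at least $\ex(n,\cP) - \Delta(n)(\log n)^C$;
\item[$(c)$] all but at most $2^{\pi\binom nk - \Delta(n)} \le 2^{-\Delta(n)}|\cP_n|$ members of $\cP_n$ lie in one of the cubes.
\end{itemize}
\end{thm}

\begin{thm}\label{count}
Let $\cP$ be a finitely generated hereditary property of $k$-graphs. There is a constant $C = C(\cP)$ such that, for all large $n$,
$$\ex(n,\cP) \; \le \; \log|\cP_n| \; \le \; \pi\binom nk + \Delta(n)(\log n)^C.$$
\end{thm}

If $\cP$ is $t$-determined, then $C = 2\binom tk + 4$ suffices in both theorems. Theorem~\ref{count} says that replacing $\ex(m,\cP)$ by $\log|\cP_m|$ in the definition of $\Delta$ changes it by at most a polylogarithmic factor. In particular, for every $\alpha \ge k-1$,
$$\log|\cP_n| \le \pi\binom nk + n^{\alpha+o(1)} \quad \Longleftrightarrow \quad \ex(n,\cP) \le \pi\binom nk + n^{\alpha+o(1)}.$$
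This has content even for graphs with $\chi_c(\cP) = 1$, where it shows that a speed of $2^{n^{\alpha}}$ with $\alpha > 1$ is always accounted for by large cubes.

The term $n^{k-1}$ cannot be avoided. The $k$-graphs in which every $(k+1)$-set spans an even number of edges have $\ex(n,\cP) = 0$ for $n > k$, and there are $2^{\binom{n-1}{k-1}}$ of them. Graphs of maximum degree one show that some power of $\log n$ is also needed.

Let us turn to forbidden subgraphs, which we assume to have at least one edge. A $k$-graph is \emph{pair-covering} if any two of its vertices lie in a common edge. Complete $k$-graphs and the Fano plane are examples.

\begin{cor}\label{Ffree}
For every finite family $\F$ of $k$-graphs there is an $\eps > 0$ such that the following holds. Almost every $\F$-free $k$-graph on $[n]$ is a subgraph of an $\F$-free $k$-graph on $[n]$ with at least $\ex(n,\F) - n^{k-\eps}$ edges, and there are at most $2^{\ex(n,\F) + n^{k-\eps}}$ $\F$-free $k$-graphs on $[n]$ when $n$ is large.

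If all members of $\F$ are pair-covering, then $n^{k-\eps}$ may be replaced in both statements by $n^{k-1}(\log n)^C$.
\end{cor}

For the tetrahedron $K_4^{(3)}$, whose Tur\'an density is not needed here, the error is $n^2(\log n)^C$. By comparison, the bound on the number of containers in~\cite[Theorem~2.3]{ST} is $2^{O(n^{8/3}\log n)}$, and those containers need not be $K_4^{(3)}$-free. In the pair-covering case we can also control every individual vertex.

\begin{thm}\label{mindeg}
Let $\F$ be a finite family of pair-covering $k$-graphs with Tur\'an density $\pi$, and let $\theta > 0$. Almost every $\F$-free $k$-graph on $[n]$ is a subgraph of an $\F$-free $k$-graph on $[n]$ with minimum degree at least $(\pi - \theta)\binom{n-1}{k-1}$.
\end{thm}

So, for these families, every theorem of Andr\'asfai-Erd\H{o}s-S\'os type (`degree-stability' in the language of~\cite{LMR}) yields an exact theorem on typical structure. Indeed, suppose that a class closed under taking subgraphs contains all large $\F$-free $k$-graphs of minimum degree at least $(\pi-\theta)\binom{n-1}{k-1}$. Then it contains almost all $\F$-free $k$-graphs. In this way the theorem of Kolaitis, Pr\"omel and Rothschild follows from~\cite{AES}, and that of Person and Schacht from the minimum degree theorem of F\"uredi and Simonovits~\cite{FS}.

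For graphs the surplus can be described more concretely. Let $\chi_c(\cP) = r$. For $u \in \{0,1\}^{r-1}$, let $\R^u$ be the class of graphs $F$ such that $\cP$ contains every graph whose vertex set splits into an induced copy of $F$ and a member of $\HH(r-1,u)$. Following~\cite{NY}, we call the members of $\R := \bigcup_u \R^u$ \emph{reduced}. They form a hereditary property with $\chi_c(\R) = 1$. Put
$$d(n) \; := \; 1 + \max_{1 \le m \le n} \frac{\log|\R_m|}{m},$$
and let $t_r(n)$ be the number of edges of the $r$-partite Tur\'an graph.

\begin{thm}\label{graphs}
Let $\cP$ be a finitely generated hereditary property of graphs with $\chi_c(\cP) = r$. There is a constant $C$ such that almost every $G \in \cP_n$ has a partition $(A,S_1,\ldots,S_r)$ with
\begin{itemize}
\item[$(a)$] $|A| \le d(n)(\log n)^C$,
\item[$(b)$] $G[S_j]$ reduced for each $j \in [r]$.
\end{itemize}
Moreover, for all large $n$,
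$$2^{t_r(n) - r}\,\big|\R_{\lfloor n/r \rfloor}\big| \; \le \; |\cP_n| \; \le \; 2^{t_r(n) + n\,d(n)(\log n)^C}.$$
\end{thm}

This is a version of the conjecture of Balogh, Bollob\'as and Simonovits, when the number of auxiliary graphs in that conjecture is understood to enter the exponent through its logarithm. It falls short of the conjecture in three ways: $\cP$ must be finitely generated, we lose $(\log n)^C$ in place of $\log n$, and we take a maximum over $m \le n$.

Without finite generation we have the following weaker form of Theorem~\ref{structure}.

\begin{thm}\label{general}
Let $\cP$ be any hereditary property of $k$-graphs, and let $t \in \N$. Almost all of $\cP_n$ is covered by $2^{o(n^k)}$ cubes of dimension at least $\ex(n,\cP) - o(n^k)$, in every member of which all induced subgraphs on at most $t$ vertices belong to $\cP$.
\end{thm}

Theorems~\ref{structure} and~\ref{count} themselves fail for general hereditary properties.

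\begin{prop}\label{example}
For each $0 < \eps < 1$ there is a hereditary property of graphs with $\ex(n,\cP) = O(n\log n)$ and $|\cP_n| \ge 2^{n^{2-\eps}}$ for all large $n$.
\end{prop}

The paper is organised as follows. Section~\ref{toolsec} collects our tools, which include neither regularity nor containers, and Section~\ref{sketchsec} outlines the argument. Section~\ref{lemmasec} contains the key lemma. We prove Theorem~\ref{count} in Section~\ref{countsec}, and Theorems~\ref{structure} and~\ref{general} in Section~\ref{structsec}. Forbidden subgraphs are treated in Section~\ref{Fsec} and graphs in Section~\ref{graphsec}. Section~\ref{qsec} lists some open problems.

\section{Tools}\label{toolsec}

All random variables take finitely many values. We write $\Ent$ for entropy, $\Inf$ for mutual information and $\KL$ for relative entropy, and use their basic properties freely; see~\cite{CT}. For $q \in [0,1]$, $\Ent(q)$ denotes the binary entropy. The \emph{total correlation} of a random vector $X = (X_e)_{e \in E}$ is
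$$\TC(X) \; := \; \sum_{e \in E}\Ent(X_e) - \Ent(X).$$
It equals $\KL(X \,\|\, X')$, where $X'$ has independent coordinates and the same marginals as $X$. We define $\TC(X \mid Z)$ by conditioning every entropy on $Z$.

If $\phi \ge 0$ and $\phi(X) > 0$ almost surely, then Jensen's inequality gives, for any $X'$,
\begin{equation}\label{gibbs}
\Ex\log\phi(X) \; \le \; \KL(X \,\|\, X') + \log\Ex\,\phi(X').
\end{equation}
A special case is $\Ent(q) \le \lambda q + \log(1+2^{-\lambda})$, from which
\begin{equation}\label{binary}
2\,\Ent(q) \; \le \; Lq + 3\cdot 2^{-L/2} \qquad \text{for all } L > 0.
\end{equation}
If $Y_1,\ldots,Y_m$ are conditionally independent given $X$, then
\begin{equation}\label{subadd}
\Inf(X;Y_1,\ldots,Y_m) \; \le \; \sum_i \Inf(X;Y_i).
\end{equation}

In the applications we also use the theorems of Ramsey and of Erd\H{o}s and Stone, and the following two results from~\cite{Erd} and~\cite{Sim}. We write $K_r(T)$ for the complete $r$-partite graph with classes of size $T$.

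\begin{Erd}
For all $v,t \in \N$ there is a $\delta > 0$ such that, for large $n$, every $v$-graph with $n$ vertices and at least $n^{v-\delta}$ edges contains a complete $v$-partite $v$-graph with classes of size $t$.
\end{Erd}

\begin{Stab}
For all $r \ge 2$, $T \in \N$ and $\eps > 0$ there is an $\eta > 0$ such that, for large $n$, every $K_{r+1}(T)$-free graph with $n$ vertices and at least $(1-1/r-\eta)n^2/2$ edges differs from an $r$-partite Tur\'an graph in at most $\eps n^2$ pairs.
\end{Stab}

\section{Sketch of the proof}\label{sketchsec}

Let $G$ be a random member of $\cP_n$, and let $h_j$ be the entropy of a single edge given all edges that meet $j$ other vertices. The chain rule bounds $\Ent(G)$ by a weighted sum of the $h_j$. Also, if $h_j - h_{j+s}$ is small then, after this conditioning, the edges inside a set of $s$ further vertices are nearly independent. We take this framework, and the idea of comparing a nearly independent vector with the largest box, from the work of Kozma, Meyerovitch, Peled and Samotij~\cite{KMPS} on the metric polytope; see also~\cite{KS}.

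The new ingredient is Lemma~\ref{round}. It places a random vector satisfying constraints of bounded width inside a cube \emph{all} of whose points satisfy the constraints. The loss in dimension is \emph{linear} in the total correlation, with a coefficient $K$ that is only polylogarithmic. Applied to a set of $s$ vertices it gives, up to a negligible error,
$$h_j - \pi_s \; \le \; K(h_j - h_{j+s}).$$
Hence $h_j - \pi_s$ decays geometrically, and $h_j$ is essentially at most $\pi_s$ once $j \ge s \cdot K\log n$. Theorem~\ref{count} follows by summing over $j$.

For Theorem~\ref{structure} we condition on the edges meeting a set $W$ of linear size, and apply the lemma to all the remaining vertices. This gives a cube which carries little information about $G$, but says nothing about the edges that meet $W$. We therefore use $t+1$ disjoint sets $W$ and intersect the resulting cubes. Every set of $t$ vertices avoids one of them, so the intersection lies in $\cP_n$.

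\section{A lemma on cubes}\label{lemmasec}

Let $E$ be a finite set. A cube in $\{0,1\}^E$ is obtained by fixing some coordinates and leaving the others free. A \emph{clause} forbids one assignment of values to a set of coordinates. We say that $\cS \subset \{0,1\}^E$ has \emph{width $w$} if it is the set of points that violate none of a given family of clauses, each involving at most $w$ coordinates. If $\cP$ is $t$-determined, then every $\cP_s$ has width $\binom tk$.

Given $w \ge 1$ and $L \ge 2$, we write throughout
\begin{equation}\label{Keta}
K := 2wL^w \qquad \text{and} \qquad \eta := 3\cdot 2^{-L/2}.
\end{equation}

\begin{lemma}\label{round}
Let $\cS \subset \{0,1\}^E$ have width $w$, let $X$ be a random element of $\cS$, and let $L \ge 2$. There is a random cube $Q$, jointly distributed with $X$, such that $X \in Q \subset \cS$ always, and
$$\sum_{e \in E}\Ent(X_e) + \Inf(X;Q) \; \le \; \Ex\dim Q + K\cdot\TC(X) + \eta|E|.$$
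\end{lemma}

\begin{proof}
By complementing coordinates, we may assume that $q_e := \Pr(X_e = 1) \le 1/2$ for every $e$. Put $g_e := \min\{1,Lq_e\}$.

We first hide the biased coordinates among some decoys. Given $x \in \{0,1\}^E$, form a random $y \ge x$ by changing each coordinate with $x_e = 0$ to $1$, independently, with probability $(g_e-q_e)/(1-q_e)$. Let $Y$ be obtained in this way from $X$. Let $X'$ have independent coordinates and the same marginals as $X$, and let $Y'$ be obtained in the same way from $X'$. Then $\Pr(Y_e = 1) = g_e$, and since the same rule is applied to both vectors,
\begin{equation}\label{sameKL}
\KL\big( (X,Y) \,\|\, (X',Y') \big) \; = \; \KL(X \,\|\, X') \; = \; \TC(X).
\end{equation}
Given $Y'$, the coordinates $X'_e$ with $Y'_e = 1$ are independent, and each equals $1$ with probability $q_e/g_e = \max\{q_e,1/L\} \in [1/L,1/2]$. So each takes either value with probability at least $1/L$.

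Next we fix an order on the clauses and run the following procedure on a pair $x \le y$. It is the canonical decision tree familiar from the switching lemma~\cite{Has}.

\begin{alg}
Set $Q := \{x' : x' \le y\}$. While $Q \not\subset \cS$, perform the following step. Take the first clause that is violated by some point of $Q$. Read the values of $x$ on those coordinates of the clause that are free in $Q$, and shrink $Q$ by fixing them to these values. If $x$ violates the clause, then stop and declare failure.
\end{alg}

The point $x$ always lies in the current cube, so a step that does not fail fixes at least one coordinate. Hence the algorithm terminates, and it fails if and only if $x \notin \cS$. Let $R(x,y)$ be the number of steps.

Run the algorithm on $(X',Y')$, and condition on $Y'$ and on the values read so far. The already fixed coordinates of the next clause agree with its forbidden assignment, so the next step fails with probability at least $\rho := L^{-w}$. Consider the quantity that equals $(1-\rho)^{-i}$ after $i$ successful steps, and $0$ after a failure. It is a supermartingale, and so
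$$\Ex\Big[ (1-\rho)^{-R(X',Y')}\,\mathbf{1}[X' \in \cS] \Big] \; \le \; 1.$$
Since $X \in \cS$ and $\log\frac{1}{1-\rho} \ge \rho$, it follows from~\eqref{gibbs} and~\eqref{sameKL} that
$$\Ex R(X,Y) \; \le \; L^w\,\TC(X).$$

Let $Q$ be the output of the algorithm on $(X,Y)$, so that $X \in Q \subset \cS$. At most $w$ bits are read in each step, so the expected number of bits read is at most $\frac K2\TC(X)$. Therefore
\begin{equation}\label{dimQ}
\Ex\dim Q \; \ge \; \sum_e g_e - \frac K2\,\TC(X).
\end{equation}
For each value of $Y$, the possible strings of bits read form a prefix-free code, and they determine $Q$. Thus $\Ent(Q \mid Y) \le \frac K2\TC(X)$. As $\Ent(Y \mid X) = \sum_e\Ent(Y_e \mid X_e)$, we obtain
\begin{equation}\label{infQ}
\Inf(X;Q) \; \le \; \Inf(X;Y) + \Ent(Q \mid Y) \; \le \; \sum_e \Inf(X_e;Y_e) + \frac K2\,\TC(X).
\end{equation}
Finally, $\Ent(X_e) + \Inf(X_e;Y_e) \le g_e + \eta$ for every $e$. Indeed, if $g_e = 1$ then $Y_e$ is constant and the left-hand side is at most $1$. Otherwise it is at most $2\Ent(q_e) \le Lq_e + \eta$, by~\eqref{binary}. Summing over $e$ and using~\eqref{dimQ} and~\eqref{infQ} proves the lemma.
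\end{proof}

We shall apply the lemma to the conditional distribution of $X$ given each value of another variable $Z$. Averaging, we obtain a random cube with $X \in Q \subset \cS$ and
\begin{equation}\label{cond}
\sum_{e \in E}\Ent(X_e \mid Z) + \Inf(X;Q \mid Z) \; \le \; \Ex\dim Q + K\cdot\TC(X \mid Z) + \eta|E|.
\end{equation}

\section{Proof of Theorem~\ref{count}}\label{countsec}

Call a random element $G$ of $\cP_n$ \emph{symmetric} if its distribution is invariant under permutations of $[n]$. Let $X_e$ be the indicator of the event $e \in G$, and let $Z_j := (X_e : e \cap [j] \neq \emptyset)$. For $0 \le j \le n-k$, define
$$h_j \; := \; \Ent(X_e \mid Z_j),$$
where $e$ is any $k$-set disjoint from $[j]$. By symmetry the choice of $e$ is irrelevant, and $1 \ge h_0 \ge h_1 \ge \cdots$. Set
$$\Lambda(G) \; := \; \sum_{j=0}^{n-k}\max\{h_j - \pi(\cP),\,0\}.$$
There are $\binom{n-i-1}{k-1}$ sets $e$ with least element $i+1$. So the chain rule gives, for $j \le n-k+1$,
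\begin{equation}\label{chain}
\Ent(Z_j) \; \le \; \sum_{i<j}\binom{n-i-1}{k-1}h_i \; \le \; \pi\bigg(\binom nk - \binom{n-j}{k}\bigg) + n^{k-1}\Lambda(G).
\end{equation}
Taking $j = n-k+1$, and $G$ uniform on $\cP_n$, we obtain
\begin{equation}\label{total}
\log|\cP_n| \; \le \; \pi\binom nk + n^{k-1}\Lambda(G).
\end{equation}

\begin{lemma}\label{decay}
Let $\cP$ be $t$-determined, let $w = \binom tk$ and $L \ge 2$, and let $G$ be a symmetric random element of $\cP_n$. If $s \ge k$, $i \ge 0$ and $is \le n-k$, then
$$h_{is} \; \le \; \pi_s + \eta + \exp(-i/K).$$
\end{lemma}

\begin{proof}
Suppose that $j + s \le n-k$, and let $S = \{j+1,\ldots,j+s\}$. Fix a $k$-set $e \subset S$. Every other $k$-subset of $S$ meets $S \setminus e$. Hence $Z_j$ and the variables $X_f$ with $e \neq f \subset S$ are all determined by the edges meeting $[j] \cup (S \setminus e)$, which is a set of size $j+s-k$ disjoint from $e$. The chain rule therefore gives
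$$\Ent\big(G[S] \mid Z_j\big) \; \ge \; \binom sk h_{j+s-k} \; \ge \; \binom sk h_{j+s},$$
and so $\TC(G[S] \mid Z_j) \le \binom sk(h_j - h_{j+s})$.

Apply~\eqref{cond} with $X = G[S]$, $Z = Z_j$ and $\cS = \cP_s$. Every cube in $\cS$ has dimension at most $\pi_s\binom sk$, so
$$h_j \; \le \; \pi_s + K(h_j - h_{j+s}) + \eta.$$
Writing $y_j = h_j - \pi_s - \eta$, this says that $y_{j+s} \le (1-1/K)y_j$. Since $y_0 \le 1$, the lemma follows by induction on $i$.
\end{proof}

\begin{lemma}\label{Lambda}
Let $\cP$ be $t$-determined and let $w = \binom tk$. Uniformly over symmetric random elements $G$ of $\cP_n$,
$$n^{k-1}\Lambda(G) \; = \; O\big(\Delta(n)(\log n)^{w+2}\big).$$
\end{lemma}

\begin{proof}
Take $L = 2\log n + 4$, so that $\eta \le 1/n$, and let $\ell := \lceil K\ln n\rceil = O((\log n)^{w+1})$. If $\ell k \le j \le n-k$ and $s = \lfloor j/\ell\rfloor$, then Lemma~\ref{decay} gives $h_j \le h_{\ell s} \le \pi_s + 2/n$.

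Put $f := \Delta(n)/n^{k-1} \ge 1$. For $k \le s \le n$ we have $\pi_s - \pi \le fs^{k-1}/\binom sk \le k^kf/s$. Each value of $s$ arises from at most $\ell$ values of $j$, so
$$\Lambda(G) \; \le \; \ell k + \ell\sum_{s=k}^n\frac{k^kf}{s} + 2 \; = \; O(f\ell\log n),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The lower bound is trivial, and the upper bound follows from~\eqref{total} and Lemma~\ref{Lambda}.
\end{proof}

\section{Proof of Theorem~\ref{structure}}\label{structsec}

The following lemma will give both Theorem~\ref{structure} and Theorem~\ref{general}.

\begin{lemma}\label{cover}
Let $\cP \subset \cP'$ be hereditary properties of $k$-graphs, with $\cP'$ $u$-determined. Let $\pi = \pi(\cP)$, $w = \binom uk$, $L \ge 2$ and $t \in \N$. Let $n$ be large in terms of $k$ and $t$, and put $m = \lfloor n/(t+1)\rfloor$ and $N = \binom{n-m}{k}$. Suppose that $D \ge 0$ satisfies
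$$\log|\cP_{n-m}| \le \pi N + D \qquad \text{and} \qquad n^{k-1}\Lambda(G) \le D$$
for every symmetric random element $G$ of $\cP_n$. Set
$$J := \ex(n-m,\cP') - \pi N + \eta N + (t+8)KD \quad \text{and} \quad \Phi := (t+1)J + 2n\log n.$$
Then all but at most $2^{\pi\binom nk - D + 1}$ members of $\cP_n$ are covered by a family of at most $2^\Phi$ cubes, each of dimension at least $\pi\binom nk - D - \Phi$, in every member of which all induced subgraphs on at most $t$ vertices belong to $\cP'$.
\end{lemma}

\begin{proof}
Call a cube \emph{good} if its members have the last property. Let $\B \subset \cP_n$ be closed under permutations of $[n]$, with $\log|\B| \ge \pi\binom nk - D$. We shall show that
\begin{equation}\label{onecube}
\text{some good cube contains at least } 2^{-(t+1)J}|\B| \text{ members of } \B.
\end{equation}

Let $G$ be uniform on $\B$, and put $X := G[[n] \setminus [m]]$ and $Z := Z_m$. By~\eqref{chain},
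$$\Ent(X \mid Z) \; = \; \Ent(G) - \Ent(Z) \; \ge \; \pi N - 2D.$$
Since $h_j$ is non-increasing, $h_m \le \pi + \Lambda(G)/m$. Also $N \le (t+1)mn^{k-1}$. Thus
$$\sum_{e \cap [m] = \emptyset}\Ent(X_e \mid Z) \; = \; Nh_m \; \le \; \pi N + (t+1)D,$$
and hence $\TC(X \mid Z) \le (t+3)D$. Moreover $\Ent(X) \le \pi N + D$, so $\Inf(X;Z) \le 3D$.

Now apply~\eqref{cond} with $\cS = \cP'_{n-m}$. Since $\sum_e\Ent(X_e \mid Z) \ge \Ent(X \mid Z)$, we obtain a random cube $Q$ with $X \in Q \subset \cP'$ and
$$\Inf(X;Q \mid Z) \; \le \; \ex(n-m,\cP') - \pi N + 2D + (t+3)KD + \eta N.$$
Therefore $\Inf(X;Q) \le \Inf(X;Z) + \Inf(X;Q \mid Z) \le J$.

Choose disjoint $m$-sets $W_1,\ldots,W_{t+1} \subset [n]$, and let $S_i = [n] \setminus W_i$. By symmetry, each $G[S_i]$ is distributed as $X$, up to relabelling. Given $G$, choose cubes $Q_1,\ldots,Q_{t+1}$ independently, where $Q_i$ is drawn from the conditional law of $Q$ given that $X$ is (the relabelled) $G[S_i]$. Then $G[S_i] \in Q_i \subset \cP'$ and $\Inf(G;Q_i) = \Inf(G[S_i];Q_i) \le J$. The set
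$$Q^* \; := \; \big\{ G' : G'[S_i] \in Q_i \text{ for every } i \in [t+1] \big\}$$
is a cube containing $G$. It is good, because every set of at most $t$ vertices is contained in some $S_i$. By~\eqref{subadd},
$$\log|\B| - \Ex\log|\B \cap Q^*| \; \le \; \Ent(G) - \Ent(G \mid Q^*) \; \le \; (t+1)J,$$
and~\eqref{onecube} follows.

We now cover $\cP_n$ greedily. While at least $2^{\pi\binom nk - D}$ members are uncovered, apply~\eqref{onecube} to the set of uncovered members, and add the resulting cube together with all its relabellings. The uncovered set stays closed under permutations, and shrinks by a factor of $1 - 2^{-(t+1)J}$ in each round. So there are at most $\lceil\binom nk 2^{(t+1)J}\rceil$ rounds, and at most $2^\Phi$ cubes are used. Finally, discard the cubes of dimension less than $\pi\binom nk - D - \Phi$. Between them they contain at most $2^{\pi\binom nk - D}$ hypergraphs.
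\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $\cP$ be $t$-determined. Apply Lemma~\ref{cover} with $\cP' = \cP$, $u = t$, $L = 2\log n + 4$ and $D = \Delta(n)(\log n)^{w+3}$. Its hypotheses hold for large $n$, by Lemma~\ref{Lambda} and~\eqref{total}. Both $\ex(n-m,\cP) - \pi N$ and $\eta N$ are at most $\Delta(n)$, and $K = O((\log n)^w)$. Hence $\Phi = O(\Delta(n)(\log n)^{2w+3})$.

The cubes lie in $\cP_n$, since $\cP$ is $t$-determined. Parts $(b)$ and $(c)$ follow because $\pi\binom nk \le \ex(n,\cP) \le \pi\binom nk + \Delta(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For $u \ge \max\{k,t\}$, let $\cP^{(u)}$ consist of the $k$-graphs whose induced subgraphs on at most $u$ vertices lie in $\cP$. This property is $u$-determined, contains $\cP$, and has $\ex(u,\cP^{(u)}) = \ex(u,\cP)$.

Apply Lemma~\ref{decay} to $\cP^{(u)}$ with $s = u$. It shows that $\Lambda(G) \le (\pi_u - \pi + \eta)n + O_{u,L}(1)$ for every symmetric random element $G$ of $\cP_n$. As $u$ and $L$ are arbitrary, $\Lambda(G) = o(n)$ uniformly in $G$. By~\eqref{total}, the hypotheses of Lemma~\ref{cover} therefore hold for some $D = D(n)$ with $n \le D = o(n^k)$, which does not depend on $u$ or $L$.

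Taking $\cP' = \cP^{(u)}$ gives $J \le (\pi_u - \pi + \eta + o(1))n^k$ for fixed $u$ and $L$. We finish by letting $u$ and $L$ tend to infinity sufficiently slowly.
\end{proof}

\section{Forbidden subgraphs}\label{Fsec}

In this section $\F$ is a finite family of $k$-graphs with at most $t$ vertices each, and $\cP$ is the property of being $\F$-free. Note that if every blow-up of a $k$-graph $H$ on $m$ vertices is $\F$-free, then
\begin{equation}\label{blowup}
e(H) \; \le \; \pi m^k/k! \; = \; \pi\binom mk + O(m^{k-1}),
\end{equation}
as one sees by taking large balanced blow-ups.

\begin{proof}[Proof of Corollary~\ref{Ffree}]
Every member of a cube is a subgraph of its largest member. So, by Theorems~\ref{structure} and~\ref{count}, it suffices to bound $\Delta(n)$. If the members of $\F$ are pair-covering, then blow-ups of $\F$-free $k$-graphs are $\F$-free, and~\eqref{blowup} gives $\Delta(n) = O(n^{k-1})$.

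In general we use a standard sampling argument. Call a $k$-graph $H$ on at most $t$ vertices \emph{bad} if one of its blow-ups contains a member of $\F$. Let $G \in \cP_n$. There is a $\delta = \delta(\F) > 0$ such that $G$ contains $O(n^{v(H)-\delta})$ copies of each bad $H$. To see this, partition $[n]$ at random into $v(H)$ classes, and consider the copies whose $i$th vertex lies in the $i$th class. If there were too many, then Erd\H{o}s' Theorem would give a blow-up of $H$ in $G$ with classes of size $t$.

It follows that a random set of $m = \lfloor n^{\delta/2t}\rfloor$ vertices contains a bad subgraph with probability $O(m^tn^{-\delta}) = O(n^{-\delta/2})$. If it contains none, then~\eqref{blowup} applies to the subgraph it induces. So $G$ has density at most $\pi + O(1/m) + O(n^{-\delta/2})$, and $\Delta(n) = O(n^{k-\delta/2t})$.
\end{proof}

To prove Theorem~\ref{mindeg} we amplify each potentially exceptional vertex into many independent copies, which Theorem~\ref{structure} is then able to detect.

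\begin{proof}[Proof of Theorem~\ref{mindeg}]
We may assume that $\theta < \pi$. Let $\gamma > 0$ be small in terms of $\theta$ and $t$, and put $M := \binom{n-1}{k-1}$ and $a := \lceil n^{1/8}\rceil$. We shall use the estimate
$$\binom{n+b}{k} = \binom nk + bM + O(b^2n^{k-2}) \qquad (|b| \le \sqrt n).$$
Call a member of $\cP_n$ \emph{rich} if it has at least $\pi\binom nk - n^{k-0.9}$ edges. Since $\Delta(n) = O(n^{k-1})$, Theorems~\ref{structure} and~\ref{count} give the following facts for large $n$:
\begin{itemize}
\item[$(i)$] all but at most $2^{\pi\binom nk - n^{k-1}}$ members of $\cP_n$ are subgraphs of rich members;
\item[$(ii)$] $\pi\binom nk \le \log|\cP_n| \le \pi\binom nk + n^{k-0.9}$.
\end{itemize}
As the members of $\F$ are pair-covering, we also have:
\begin{itemize}
\item[$(iii)$] if $V,T_1,\ldots,T_a$ partition the vertices of a $k$-graph, no edge meets two of the $T_i$, and each $V \cup T_i$ induces an $\F$-free $k$-graph, then the whole $k$-graph is $\F$-free.
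\end{itemize}

\begin{claim}\label{smooth}
$\log|\cP_n| \ge \log|\cP_{n-1}| + \pi M - O(n^{k-1.9})$.
\end{claim}

By $(i)$, at least half of the members $G$ of $\cP_{n-1}$ lie in a rich $H \in \cP_{n-1}$. Some vertex of $H$ has degree at least $\pi M - O(n^{k-1.9})$. Add a new vertex to $G$, whose link is any subset of the link of that vertex in $H$. The result is a subgraph of a blow-up of $H$, so it is $\F$-free. This proves the claim.

\begin{claim}\label{avoid}
Almost every $G \in \cP_n$ has the following property. For each non-empty $T \subset [n]$ with $|T| \le n^{1/8}$ there are $H \in \cP_n$ and $A \subset [n] \setminus T$ such that $G \subset H$, $|A| \le 2n^{1/9}$, and every vertex outside $A$ has degree at least $(\pi-2\gamma)M$ in $H$.
\end{claim}

Call a vertex of an $n$-vertex $k$-graph \emph{low} if its degree is less than $(\pi-\gamma)M$. A rich member of $\cP_n$ has fewer than $n^{1/9}$ low vertices. Otherwise, deleting $b = \lceil n^{1/9}\rceil$ of them would leave at least $\pi\binom{n-b}{k} + (\gamma - o(1))bM$ edges, contradicting~\eqref{blowup}.

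Fix $T$, put $b = |T|$, and let $\B$ be the set of $G \in \cP_n$ for which the conclusion fails for $T$. There are $2^{o(n^{1/7})}$ choices for $T$, so it suffices to show that $|\B| < 2^{-n^{1/7}}|\cP_n|$. Suppose not.

Let $V = [n] \setminus T$, let $T_1,\ldots,T_a$ be disjoint copies of $T$, and put $n' = n + (a-1)b$. Consider the $k$-graphs on $V \cup T_1 \cup \cdots \cup T_a$ in which no edge meets two of the $T_i$, and each $V \cup T_i$ induces (the natural copy of) a member of $\B$. They are $\F$-free, by $(iii)$. By convexity, there are at least $|\cP_{n-b}|\,(|\B|/|\cP_{n-b}|)^a$ of them. By $(ii)$ and $b$ applications of Claim~\ref{smooth}, the logarithm of this number is at least
$$\pi\binom{n-b}{k} + ab\,\pi M - O\big(ab^2n^{k-2} + ab\,n^{k-1.9} + an^{1/7}\big) \; = \; \pi\binom{n'}{k} - o(n^{k-1}).$$

By $(i)$, one of these $k$-graphs lies in a rich $k$-graph $H'$ on $n'$ vertices. This has fewer than $2n^{1/9} < a$ low vertices, so some $T_i$ contains none. Passing to $H'[V \cup T_i]$ reduces each degree by $O(abn^{k-2}) = o(M)$. We have thus found suitable $H$ and $A$ for a member of $\B$, a contradiction. This proves the claim.

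For $G \in \cP_n$ and $v \in [n]$, let $\LL(G-v)$ be the family of all links that can be given to $v$ so as to extend $G-v$ to an $\F$-free $k$-graph. This family is closed under taking subsets. Call a member \emph{large} if it has size at least $(\pi-2\gamma)M$.

\begin{claim}\label{agree}
Almost every $G \in \cP_n$ has the following property. For each $v \in [n]$, any $t+1$ large members of $\LL(G-v)$ (not necessarily distinct) which all contain the link of $v$ in $G$ have at least $(\pi-\theta)M$ common elements.
\end{claim}

Fix $v$, and let $\B$ be the set of $G \in \cP_n$ with $|\LL(G-v)| > 2^{(\pi+\gamma)M}$. Adding $a-1$ further vertices with links from $\LL(G-v)$ and using $(iii)$, we see that $|\cP_{n+a-1}| \ge 2^{(a-1)(\pi+\gamma)M}|\B|$. By $(ii)$,
$$\log|\B| \; \le \; \pi\binom nk - \gamma(a-1)M + O(n^{k-0.9}) \; \le \; \log|\cP_n| - n.$$
So we may ignore these $k$-graphs, for every $v$.

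Now fix $G-v$ such that $\LL = \LL(G-v)$ has at most $2^{(\pi+\gamma)M}$ members. Each member then has size at most $(\pi+\gamma)M$. Choose a maximal family of large members whose pairwise intersections have size at most $(\pi-7\gamma)M$. It has fewer than $p := \lceil 2^{4\gamma M}\rceil$ members, since otherwise counting the subsets of $p$ of them would give
$$|\LL| \; \ge \; p\,2^{(\pi-2\gamma)M} - p^2\,2^{(\pi-7\gamma)M} \; > \; 2^{(\pi+\gamma)M}.$$
By maximality, every large member differs from a chosen one in at most $16\gamma M$ elements. Hence there are at most $2^{\gamma'M}$ large members, where $\gamma' = 4\gamma + \Ent(16\gamma)$.

The number of links of $v$ for which the conclusion fails is therefore at most $2^{(t+1)\gamma'M + (\pi-\theta)M} \le 2^{(\pi-\theta/2)M}$. Summing over $v$ and $G-v$ gives at most $n\,2^{(\pi-\theta/2)M}|\cP_{n-1}|$ exceptions, which is $o(|\cP_n|)$ by Claim~\ref{smooth}. This proves the claim.

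\medskip
Finally, let $G$ satisfy Claims~\ref{avoid} and~\ref{agree}. Put $A_0 = \{1\}$. For $i = 1,\ldots,t+1$ in turn, apply Claim~\ref{avoid} with $T = A_0 \cup \cdots \cup A_{i-1}$, obtaining $H_i$ and $A_i$. The sets $A_i$ are disjoint. Define
$$H \; := \; \big\{ e \,:\, e \in H_i \text{ for every } i \in [t+1] \text{ with } e \cap A_i = \emptyset \big\}.$$
Then $G \subset H$. Any $t$ vertices avoid some $A_i$, and on these vertices $H$ is a subgraph of $H_i$. Hence $H$ is $\F$-free.

Let $v \in [n]$. For each $i$ with $v \notin A_i$, the link of $v$ in $H_i$ is a large member of $\LL(G-v)$ containing the link of $v$ in $G$. The intersection of these links is contained in the link of $v$ in $H$, and by Claim~\ref{agree} it has size at least $(\pi-\theta)M$.
\end{proof}

\section{Hereditary properties of graphs}\label{graphsec}

The free pairs of a cube of graphs form a graph, which we call its \emph{free graph}. In view of Theorem~\ref{structure}, to prove Theorem~\ref{graphs} we need only describe the large cubes. We do so by the classical stability method.

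Let $\cP$ be $t$-determined with $\chi_c(\cP) = r$, and choose $T$ so that every graph on $T$ vertices has a clique or an independent set of size $t$. The free graph of a cube $Q \subset \cP_n$ is $K_{r+1}(T)$-free. Otherwise, take any $G \in Q$, and a clique or independent set of $G$ of size $t$ in each class. The pairs between these sets can be changed at will, so for some $v$ the property $\cP$ contains all members of $\HH(r+1,v)$ with at most $t$ vertices. It then contains all of $\HH(r+1,v)$, which is impossible. By the Erd\H{o}s-Stone Theorem, and since $\ex(n,\cP) \ge t_r(n)$, it follows that $\pi(\cP) = 1 - 1/r$.

\begin{lemma}\label{stable}
Let $r \ge 2$. There are $\xi > 0$ and $c \ge 1/\xi$ such that the following holds. If $n > c$, and $Q \subset \cP_n$ is a cube whose free graph $\Gamma$ has minimum degree at least $(1-1/r-\xi)n$, then there is a partition $(A,S_1,\ldots,S_r)$ of $[n]$ with $|A| \le c$ such that $G[S_i] \in \R$ for all $G \in Q$ and $i \in [r]$.
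\end{lemma}

\begin{proof}
Choose constants $1/c \ll \xi \ll \eps \ll \beta \ll 1/(2^rT)$. By the Stability Theorem there is an equipartition $(V_1,\ldots,V_r)$ of $[n]$ such that at most $\eps n^2$ pairs between different parts are missing from $\Gamma$. Suppose that we are given subsets of size at least $\beta n$ in some of the parts, and pick $T$ random vertices from each. Then, with probability at least $1/2$, all the pairs between different parts that they span lie in $\Gamma$.

Let $A$ be the set of vertices with at least $\beta n$ neighbours in $\Gamma$ in every $V_i$. Each of them is joined to all vertices of at least $\frac12(\beta n/T)^{rT}$ copies of $K_r(T)$. Each copy has fewer than $T$ common neighbours, so $|A| \le 2T(T/\beta)^{rT} \le c$.

Put every other vertex into a set $S_i$ such that it has fewer than $\beta n$ neighbours in $V_i$. By the minimum degree condition, it then has at most $2\beta n$ non-neighbours outside $V_i$. So every $U \subset S_i$ with $|U| \le 2^rt$ has at least $\beta n$ common neighbours in each $V_j$ with $j \neq i$. Its common neighbourhood in $\Gamma$ therefore contains a copy of $K_{r-1}(T)$.

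Suppose that $G \in Q$ and $G[S_i] \notin \R$. Since $\cP$ is $t$-determined, for each $u \in \{0,1\}^{r-1}$ there is a set $U_u \subset S_i$ with $|U_u| \le t$ and $G[U_u] \notin \R^u$. Find a copy of $K_{r-1}(T)$ in the common neighbourhood of $U = \bigcup_u U_u$. In each of its classes choose a clique or an independent set of $G$ of size $t$, and let $u$ record their types. All pairs between these sets, and between them and $U$, are free. Since $\cP$ is $t$-determined, it follows that $G[U_u] \in \R^u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
If $r = 1$ then $\R = \cP$ and there is nothing to prove, so let $r \ge 2$. For the lower bound, choose $u$ with $|\R^u_{\lfloor n/r\rfloor}| \ge 2^{1-r}|\R_{\lfloor n/r\rfloor}|$. Place a member of $\R^u$ on a smallest class of the Tur\'an graph, make the other classes complete or empty according to $u$, and choose the $t_r(n)$ remaining pairs arbitrarily.

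Now let $Q \subset \cP_n$ be a cube with free graph $\Gamma$, and put $\sigma(\Gamma) := e(\Gamma) - (1-1/r)v(\Gamma)^2/2$. As long as the current graph has $m > c$ vertices and has a vertex of degree less than $(1-1/r-\xi)m$, delete such a vertex. Each deletion increases $\sigma$ by at least $\xi m - 1/2 \ge \xi m/2$. So if $b$ vertices are deleted, then $\sigma$ increases by at least $\xi bn/4$.

The remaining vertices have a partition $(A',S_1,\ldots,S_r)$ as in Lemma~\ref{stable}; if at most $c$ remain, we put them all in $A'$. The restriction of $Q$ to $S_i$ is a cube in $\R$, so $e(\Gamma[S_i]) \le \log|\R_{|S_i|}| \le |S_i|\,d(n)$. Hence
\begin{equation}\label{sigma}
\sigma(\Gamma) + \xi bn/4 \; \le \; (c + d(n))\,n.
\end{equation}

In particular $\ex(n,\cP) \le t_r(n) + O(n\,d(n))$, and so $\Delta(n) = O(n\,d(n))$. The upper bound on $|\cP_n|$ now follows from Theorem~\ref{count}. By Theorem~\ref{structure}, almost every $G \in \cP_n$ lies in a cube with $\sigma(\Gamma) \ge -O(n\,d(n)(\log n)^C)$. For such a cube,~\eqref{sigma} gives $b = O(d(n)(\log n)^C)$. Let $A$ consist of $A'$ and the deleted vertices, and increase $C$ by one.
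\end{proof}

It remains to show that finite generation is needed. The construction uses the fact, also exploited in~\cite{HH}, that small subgraphs of sparse random graphs have linearly many edges.

\begin{proof}[Proof of Proposition~\ref{example}]
Fix an integer $c \ge 5/\eps$ and a large $s_0$. For each $s \ge s_0$, form a random family $\B_s$ by including each graph on $[s]$ with at least $cs$ edges independently with probability $s^{-cs}$. Let $\cP$ be the property of having no induced copy of a member of $\bigcup_s\B_s$.

A cube of graphs on $[s]$ of dimension at least $2cs\log s$ has at least $s^{2cs}/2$ members with at least $cs$ edges. So it avoids $\B_s$ with probability at most $\exp(-s^{cs}/2)$. There are at most $3^{s^2}$ cubes, and hence, with probability at least $1/2$, we have $\ex(s,\cP) < 2cs\log s$ for all $s \ge s_0$.

Let $m = \lceil n^{2-\eps}\rceil$. Let $\G_n$ be the set of graphs on $[n]$ with $m$ edges in which, for each $1 \le s \le n^{\eps/2}$, every $s$ vertices span fewer than $cs$ edges. A random graph with $m$ edges lies outside $\G_n$ with probability at most
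$$\sum_{1 \le s \le n^{\eps/2}} n^s\big(sn^{-\eps}\big)^{cs} \; = \; o(1),$$
so $|\G_n| \ge 2^{m+1}$ for large $n$. Each fixed $G \in \G_n$ lies outside $\cP$ with probability at most $\sum_{s > n^{\eps/2}}n^ss^{-cs} \le 2^{-n^{\eps/2}}$. By Markov's inequality and the Borel-Cantelli lemma, almost surely $\cP$ contains at least half of $\G_n$ for all large $n$.
\end{proof}

\section{Questions}\label{qsec}

In the monotone graph case, the bounds of Balogh, Bollob\'as and Simonovits lose only one logarithm. Our proof loses a power that depends on the forbidden subgraphs.

\begin{qu}
Is $\log|\cP_n| \le \pi\binom nk + O(\Delta(n)\log n)$ for every finitely generated hereditary property of $k$-graphs?
\end{qu}

We have $\Delta(n) = O(n^{k-\eps})$ for finitely generated properties that are monotone, by the proof of Corollary~\ref{Ffree}, and for all hereditary properties of graphs, by~\cite{ABBM}. By Theorem~\ref{count}, whether $\log|\cP_n|$ always has a polynomial error term in the finitely generated case is now a purely extremal question.

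\begin{qu}
Let $k \ge 3$. Is $\ex(n,\cP) \le \pi\binom nk + O(n^{k-\eps})$, for some $\eps = \eps(\cP) > 0$, for every finitely generated hereditary property of $k$-graphs?
\end{qu}

Finally, the proof of Theorem~\ref{mindeg} relies on being able to duplicate vertices.

\begin{qu}
For which finite families $\F$, other than those of pair-covering $k$-graphs, does the conclusion of Theorem~\ref{mindeg} hold?
\end{qu}

\end{document}
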